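\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[all]{xy}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\image}{Im}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\refl}{ref}
\DeclareMathOperator{\fld}{flat.dim}
\newcommand{\La}{\Lambda}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ev}{\mathrm{ev}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\title[Reflexive modules and the $(2,2)$-condition]
{Reflexive modules and the $(2,2)$-condition:\\ a short proof of Hanihara's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

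\begin{document}
\begin{abstract}
Hanihara proved that the reflexive modules over a two-sided Noetherian ring form a
quasi-abelian category exactly when the ring satisfies the two-sided $(2,2)$-condition.
We give a short proof which treats both implications at once and uses only textbook
homological algebra. The argument also yields a categorical characterization of the
one-sided $(2,2)$-condition.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Fix a ring $\La$ which is Noetherian on both sides, and write $(-)^*$ for the $\La$-dual of
a right or left module. Our subject is the category $\refl\La$ of finitely generated right
modules $M$ which are {\it reflexive}, meaning that the canonical map
\[ \ev_M\colon M\longrightarrow M^{**} \]
is bijective.

It has been understood since the work of Auslander--Bridger \cite{AB} and Auslander--Reiten
\cite{AR} that the behavior of these modules depends on homological conditions on the ring;
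see \cite{BHMPT,Ot} for recent developments. The condition relevant here concerns the minimal
injective resolution
\[ 0\longrightarrow\La\longrightarrow I^0\longrightarrow I^1\longrightarrow\cdots \]
of the right module $\La$. Put $I:=I^0\oplus I^1$. In Iyama's terminology \cite{Iy2}, the
{\it $(2,2)$-condition} on $\La$ is the inequality $\fld I\leq1$, and the {\it two-sided
$(2,2)$-condition} imposes it on $\La^\op$ as well.

The purpose of this note is to give a short proof of the following theorem of Hanihara
\cite[Theorem 1.1]{Ha}.

\begin{Thm}[=Theorem \ref{main}]\label{imain}
For a two-sided Noetherian ring $\La$, the two-sided $(2,2)$-condition is necessary and
sufficient for $\refl\La$ to be quasi-abelian.
\end{Thm}

Being {\it quasi-abelian} means, for an additive category, that all kernels and cokernels
exist, that every pull-back of a cokernel is a cokernel, and that every push-out of a kernel
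is a kernel.

For Artin algebras of global dimension two the theorem is contained in
\cite[Theorem 2.1]{Iy1}. The only proof of the general case known to us is the original one
\cite[Section 3.3]{Ha}. It works with the transpose, the Auslander--Bridger sequence and the
strong grade, and it relies on two outside theorems: the criterion for second syzygies to be
reflexive \cite[Proposition 2.26]{AB}, and the criterion for first syzygies to be closed under
extensions \cite[Theorem 0.1]{AR}. The two implications are proved separately, and the
longest step is a diagram chase for push-outs.

We use neither these tools nor these theorems, and we never compute a push-out. If $\refl\La$
has kernels and cokernels, then its cokernels are the duals $f^*$ of the kernels $f$ in
$\refl\La^\op$. For each such $f$ we show that
\[
\text{all pull-backs of $f^*$ are cokernels}
\iff \Hom_\La(\Coker f^*,I)=0
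\iff I\otimes_\La f\text{ is injective}.
\]
The last property holds for all $f$ exactly when $\fld I\leq1$. So the pull-back axiom is
the $(2,2)$-condition on $\La$, and by duality the push-out axiom is the $(2,2)$-condition on
$\La^\op$. The second equivalence also supplies the existence of kernels and cokernels in a
few lines.

Several ingredients are not new. The first equivalence adapts the pull-back arguments of
\cite[Sections 3.3.1 and 3.3.2]{Ha}, combined with the standard reasoning behind the formula
for the strong grade in \cite[Proposition 2.2]{Ha}. Hanihara also uses the duality between
$\refl\La$ and $\refl\La^\op$, for the existence of cokernels and for necessity. The second
equivalence comes from an isomorphism of Cartan--Eilenberg \cite[VI.5]{CE}, whose version for
$\Tor$ and $\Ext$ is used in \cite{AR,Ha}. Our simplification is to apply this isomorphism in
degree zero, directly to the kernels $f$, and to match each stability axiom with one side of
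the ring. All of these ingredients are proved below.

With one more paragraph, the same method gives a one-sided refinement.

\begin{Thm}[=Theorem \ref{one}]
A two-sided Noetherian ring $\La$ satisfies the $(2,2)$-condition if and only if $\refl\La$
has kernels and cokernels, and every pull-back of a cokernel in $\refl\La$ is a cokernel.
\end{Thm}

\section{Auslander-type conditions}
We keep the notation $\La$ and $I=I^0\oplus I^1$ of the introduction. Thus $I^0$ and $I^1$
are the injective hulls of $\La$ and $I^0/\La$. The categories of finitely generated right
and left modules are $\md\La$ and $\md\La^\op$. The symbols $\Ker$, $\Coker$, $\image$ and
the word ``exact'' always refer to modules, never to $\refl\La$. Dualizing a surjection from
a free module shows that the dual of a finitely generated module embeds in a free module of
finite rank. In particular, so does every reflexive module.

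We shall test the $(2,2)$-condition on exact sequences in $\md\La^\op$ of the form
\begin{equation}\label{test}
0\longrightarrow K\xrightarrow{\ f\ }A\xrightarrow{\ u\ }B
\qquad\text{with $A$ and $B$ reflexive.}
\end{equation}

\begin{Prop}\label{flat}
The ring $\La$ satisfies the $(2,2)$-condition if and only if $\Hom_\La(\Coker f^*,I)=0$ for
every exact sequence \eqref{test}.
\end{Prop}
\begin{proof}
For $X\in\md\La^\op$ consider the natural map
\[ I\otimes_\La X\longrightarrow\Hom_\La(X^*,I),\qquad
   i\otimes x\longmapsto(\varphi\mapsto i\varphi(x)). \]
It is bijective for free $X$, and both sides are right exact in $X$ because $I$ is injective.
Hence it is always bijective. Applied to $f\colon K\to A$, it gives
\[ \Ker(I\otimes_\La f)\simeq\Hom_\La(\Coker f^*,I). \]

Embedding $B$ in a free module of finite rank does not change $f$, so we may assume that $B$
is free. Then $X:=\Coker u$ satisfies $\Tor_2^\La(I,X)\simeq\Tor_1^\La(I,\image u)$, and
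$0\to K\to A\to\image u\to0$ induces an exact sequence
\[ \Tor_1^\La(I,A)\longrightarrow\Tor_2^\La(I,X)\longrightarrow
   \Ker(I\otimes_\La f)\longrightarrow0. \]
If $\fld I\leq1$, then $\Ker(I\otimes_\La f)=0$. Conversely, suppose that this kernel always
vanishes. Taking for $u$ a free presentation of an arbitrary $X\in\md\La^\op$, we get
$\Tor_2^\La(I,X)=0$. Thus $\fld I\leq1$.
\end{proof}

\section{The category of reflexive modules}
The first two subsections prove Hanihara's theorem.

\begin{Thm}\label{main}
The two-sided $(2,2)$-condition holds for $\La$ if and only if $\refl\La$ is quasi-abelian.
\end{Thm}

\subsection{Kernels and cokernels}
We use two formal facts, valid on either side.
\begin{enumerate}
\item[(a)] The functors $(-)^*$ form a duality between $\refl\La$ and $\refl\La^\op$. They
therefore exchange kernels with cokernels, and pull-backs with push-outs.
\item[(b)] Given morphisms $L\to M\to N$ in $\refl\La$, the first is a kernel of the second in
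$\refl\La$ if and only if $0\to L\to M\to N$ is exact. (For ``only if'', test the universal
property on $\La\in\refl\La$.) So $\refl\La$ has kernels exactly when it is closed under
kernels in $\md\La$, and then its pull-backs are those of $\md\La$.
\end{enumerate}

We first settle the question of existence.

\begin{Lem}\label{ker}
If $\La$ satisfies the $(2,2)$-condition, then $\refl\La^\op$ has kernels.
\end{Lem}
\begin{proof}
We must show that $K$ is reflexive in any sequence \eqref{test}. Identify $u^{**}$ with $u$ by
means of $\ev_A$ and $\ev_B$. Then $uf^{**}=0$, so $f^{**}=fr$ for some
$r\colon K^{**}\to K$. From $fr\circ\ev_K=f^{**}\circ\ev_K=f$ we get $r\circ\ev_K=1_K$.

Since $\La\subset I$, Proposition \ref{flat} gives
$\Ker r=\Ker f^{**}\simeq\Hom_\La(\Coker f^*,\La)=0$. Hence $r$ is bijective, and so is
$\ev_K$.
\end{proof}

Next we see that being a cokernel depends only on the image of a morphism.

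\begin{Lem}\label{cok}
Suppose that $\refl\La$ has kernels. A morphism $g\colon M\to N$ in $\refl\La$ is a cokernel
if and only if the restriction map $N^*\to(\image g)^*$ is bijective.
\end{Lem}
\begin{proof}
Let $k\colon L\to M$ be the kernel of $g$. Then $g$ is a cokernel if and only if it is the
cokernel of $k$. By (a) and (b), this means that $0\to N^*\to M^*\to L^*$ is exact. It remains
to note that $\Ker k^*=(M/L)^*=(\image g)^*$.
\end{proof}

This lets us recognize the cokernels which survive all pull-backs.

\begin{Prop}\label{stable}
Suppose that $\refl\La$ has kernels. For a morphism $g\colon M\to N$ in $\refl\La$, the
following are equivalent.
\begin{enumerate}
\item[(i)] Every pull-back of $g$ in $\refl\La$ is a cokernel.
\item[(ii)] $\Hom_\La(\Coker g,I)=0$.
\end{enumerate}
\end{Prop}
\begin{proof}
Put $C:=\Coker g$. The pull-back of $g$ along $h\colon N'\to N$ has image
$U:=h^{-1}(\image g)$, and $h$ induces an embedding $N'/U\hookrightarrow C$. By Lemma
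\ref{cok}, condition (i) says that $(N')^*\to U^*$ is bijective for every $h$.

(ii)$\Rightarrow$(i) Let $j\in\{0,1\}$. As $I^j$ is injective, (ii) gives
$\Hom_\La(N'/U,I^j)=0$, and the restriction $\Hom_\La(N',I^j)\to\Hom_\La(U,I^j)$ is bijective.
The functor $(-)^*$ is the kernel of $\Hom_\La(-,I^0)\to\Hom_\La(-,I^1)$, so $(N')^*\to U^*$
is bijective too.

(i)$\Rightarrow$(ii) Let $Y\subset C$ be any cyclic submodule. Lifting a generator to $N$ gives
a map $h\colon\La\to N$ for which $\La/U\simeq Y$. The kernel and cokernel of $\La^*\to U^*$
vanish by (i), that is,
\[ \Hom_\La(Y,\La)=0=\Ext^1_\La(Y,\La). \]
Since $\La$ is essential in $I^0$, a nonzero map $C\to I^0$ would send some $y\in C$ to a
nonzero element of $\La$, and so restrict to a nonzero map $y\La\to\La$. Therefore
$\Hom_\La(C,I^0)=0$. For every cyclic $Y\subset C$ we now have $\Hom_\La(Y,I^0)=0$ by
injectivity, whence $\Hom_\La(Y,I^0/\La)\simeq\Ext^1_\La(Y,\La)=0$. Since $I^0/\La$ is
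essential in $I^1$, the same argument gives $\Hom_\La(C,I^1)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Both implications now follow together.

\begin{proof}
Each of the two conditions in the theorem implies that $\refl\La$ and $\refl\La^\op$ have
kernels: the first by Lemma \ref{ker} for $\La$ and $\La^\op$, the second by (a). So assume
that they have kernels.

By (b), the kernels in $\refl\La^\op$ are precisely the maps $f$ in the sequences
\eqref{test}. By (a), the cokernels in $\refl\La$ are, up to isomorphism, precisely their duals
$f^*$. Propositions \ref{flat} and \ref{stable} therefore give
\begin{equation}\label{half}
\text{$\La$ satisfies the $(2,2)$-condition}
\iff\text{pull-backs of cokernels in $\refl\La$ are cokernels}.
\end{equation}
The same statement for $\La^\op$, translated by (a), reads
\[
\text{$\La^\op$ satisfies the $(2,2)$-condition}
\iff\text{push-outs of kernels in $\refl\La$ are kernels}.
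\]
These two equivalences prove the theorem.
\end{proof}

\subsection{Consequences and remarks}
Nothing in this subsection is needed for Theorem \ref{main}. We proved \eqref{half} assuming
that kernels and cokernels exist. In fact the condition on one side already provides both.

\begin{Thm}\label{one}
The ring $\La$ satisfies the $(2,2)$-condition if and only if $\refl\La$ has kernels and
cokernels, and every pull-back of a cokernel in $\refl\La$ is a cokernel.
\end{Thm}
\begin{proof}
By \eqref{half}, Lemma \ref{ker} and (a), it suffices to show that the $(2,2)$-condition on
$\La$ makes the kernel $L\in\md\La$ of any map of reflexive right modules reflexive. The first
paragraph of the proof of Lemma \ref{ker} uses no condition on the ring, so $\ev_L$ is a split
monomorphism. Thus $E:=\Coker\ev_L$ embeds in $L^{**}$, and hence in a free module. Take a
presentation $P_1\to P_0\xrightarrow{p}L\to0$ by free modules of finite rank. Then
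$0\to L^*\xrightarrow{p^*}P_0^*\to P_1^*$ has the form \eqref{test}, and $\Coker p^{**}=E$
because $p^{**}\circ\ev_{P_0}=\ev_L\circ p$. Proposition \ref{flat} gives $E^*=0$, so $E=0$.
\end{proof}

The existence of kernels here can also be deduced from \cite[Lemma 3.8]{Ha} and a left-right
symmetry theorem of Hoshino--Nishida and Huang. Otake \cite[Section 2]{Ot} proves that symmetry
by a related splitting argument.

Theorem \ref{one} applies to rings which fail the two-sided condition.

\begin{Ex}
Let $\La$ be the algebra over a field whose right modules are the representations of
\[ \xymatrix@R=5mm{ 1\ar[r]^-\alpha&2\ar[r]^-\beta\ar[d]_-\delta&3\ar[r]^-\gamma&4\\ &5&& } \]
with relations $\alpha\delta=0=\beta\gamma$, paths being read from left to right. Write $P_i$
and $E_i$ for the indecomposable projective and injective modules. The minimal projective
presentations of the $E_i$ involve only $P_1=E_3$, $P_3=E_4$ and $P_2$, and there is an exact
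sequence $0\to P_2\to E_3\oplus E_5\to E_2\to0$. Taking vector space duals shows that $\La^\op$
satisfies the $(2,2)$-condition. The ring $\La$ does not, since $E_5$ is a summand of $I^0$
and its syzygy is the non-projective simple module at $3$. Hence $\refl\La^\op$ satisfies all
axioms of a quasi-abelian category except the one on push-outs.
\end{Ex}

\begin{Rem}
The Noetherian hypothesis served only to ensure that the modules in $\md\La$ and $\md\La^\op$
are finitely presented, and that kernels and duals stay in these categories. So Theorems
\ref{main} and \ref{one} hold, with the same proofs, for finitely presented reflexive modules
over a left and right coherent ring.
\end{Rem}

\end{document}
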